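\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Exceptional polynomials and quasi-invariants]{Exceptional polynomials and quasi-invariants:\\ a proof by integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haese-Hill, Halln\"as and Veselov proved that the exceptional Hermite polynomials of an arbitrary partition are orthogonal, and dense in a space of quasi-invariant polynomials, for a Hermitian product given by a contour integral. We give a short self-contained proof. After division by its seed function a Darboux transformation becomes $d/dz$, so it can be inverted on quasi-invariants by integrating a rational function without residues. No monodromy theory, degree formulas or dimension counts are needed. The same argument gives the Laurent version of the theorem.
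\end{abstract}

\maketitle

\section{Introduction}

Let $H_l(z)$, $l\in\Z_{\geq0}$, be the Hermite polynomials, with the usual normalisation
\begin{equation}\label{classical}
\int_\R H_j(x)H_l(x)e^{-x^2}dx=\delta_{jl}\sqrt\pi\,2^l\,l!.
\end{equation}
They form one of the three families of orthogonal polynomials that are eigenfunctions of a second order differential operator \cite{Bochner}. G\'omez-Ullate, Kamran and Milson \cite{GKM} found that further families, called exceptional, appear when finitely many degrees may be omitted.

In the Hermite case these are Wronskians \cite{GGM}. Given a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, put $k_r=\lambda_r+n-r$ and
$$
W_\lambda=\Wr(H_{k_1},\dots,H_{k_n}),\qquad
H_{\lambda,l}=\Wr(H_l,H_{k_1},\dots,H_{k_n}).
$$
Let $\cU_\lambda\subset\C[z]$ be the span of the $H_{\lambda,l}$. The natural weight $e^{-z^2}W_\lambda^{-2}$ has real poles for most $\lambda$. Haese-Hill, Halln\"as and Veselov \cite{HHV} therefore moved the contour off the real line. They introduced the spaces $\cQ_\lambda\subset\cQ_{\lambda,\R}$ of polynomials that satisfy parity conditions, called {\it quasi-invariance}, at all zeros and at the real zeros of $W_\lambda$ respectively. Their main result is that the resulting product is Hermitian on $\cQ_{\lambda,\R}$, that the $H_{\lambda,l}$ are orthogonal with explicit norms, and that their span equals $\cQ_\lambda$ and is dense in $\cQ_{\lambda,\R}$.

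The difficult part is the equality $\cU_\lambda=\cQ_\lambda$. In \cite{HHV} one inclusion comes from the theorem of Duistermaat and Gr\"unbaum \cite{DG} on Schr\"odinger operators with trivial monodromy. The other comes from comparing the codimension of $\cU_\lambda$, found in \cite{GGM} from the degrees of the Wronskians, with the number of conditions. Such a count needs care at multiple zeros. It was carried out in full by G\'omez-Ullate, Grandati and Milson \cite{GGM2}, again on the basis of \cite{DG}, after Dur\'an had found a gap in a related argument of \cite{GGM}. As reported in \cite{GGM2}, Dur\'an independently derived the consequence $W_\lambda^2\,\C[z]\subset\cU_\lambda$ from a duality with exceptional Charlier polynomials.

Our aim is to replace both halves of this argument by one observation. A Darboux transformation has the form $\psi\mapsto\varphi\,(\psi/\varphi)'$. If the local quasi-invariants before and after the transformation are divided by $\varphi$, they become
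$$
\cE+t^{1-2\nu}\cE\qquad\text{and}\qquad t\,\cE+t^{-2\nu}\cE,
$$
where $t$ is the local coordinate, $\nu$ is the order of $\varphi$ and $\cE$ denotes the even power series. The second space is visibly the derivative of the first. Since a rational function without residues has a rational primitive, each Darboux transformation maps the global quasi-invariants {\it onto} the global quasi-invariants. This gives both inclusions at once, at zeros of any order.

The remaining ingredients are known, and we include their short proofs. The Wronskian formulas are Crum's \cite{Crum}. Lemma \ref{parity} is a form of Veselov's link between generalised Stieltjes relations and the conditions of \cite{DG}; see \cite{V} and also \cite[Section 4]{GGM3}. The local function spaces and their indefinite products were studied by Grinevich and Novikov \cite{GN,GN2}, who also made use of Darboux transformations. The proofs of hermiticity and of the norm formula follow \cite{HHV}, and the idea of testing against multiples of $W_\lambda^2$ comes from \cite{GGM,HHV}.

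The main theorem is proved in Section \ref{hermite}. In Section \ref{laurent} we apply the same argument to the Laurent polynomials of \cite{HHV}.

\section{Complex exceptional Hermite polynomials}\label{hermite}

We start with a single Darboux transformation. Let $L=-\partial^2+u$, where $\partial=d/dz$ and $u$ is meromorphic, and let $\varphi\neq0$ be a meromorphic solution of $L\varphi=E\varphi$. Put
$$
D\psi=\varphi\,(\psi/\varphi)',\qquad D^*\psi=-\varphi^{-1}(\varphi\psi)'.
$$
Then $L=D^*D+E$, and the transformed operator is
\begin{equation}\label{darboux}
\tilde L=DD^*+E=L-2(\log\varphi)''.
\end{equation}
It satisfies $\tilde LD=DL$, and it has the eigenfunction $1/\varphi$ because $D^*(1/\varphi)=0$.

Now take $L_0=-\partial^2+z^2$, with eigenfunctions $\psi_l=H_le^{-z^2/2}$ and eigenvalues $2l+1$, and let $A_0=1$. For $r=1,\dots,n$ apply the construction to $L_{r-1}$ and its eigenfunction $\varphi_r=A_{r-1}\psi_{k_r}$. Call the resulting operators $D_r$ and $L_r$, and put $A_r=D_rA_{r-1}$, so that $L_rA_r=A_rL_0$. By induction, $\varphi_r$ belongs to the space
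$$
\cF=\C(z)\,e^{-z^2/2},
$$
and $D_r$ preserves this space.

The operator $A_r$ is monic of order $r$ and kills $\psi_{k_1},\dots,\psi_{k_r}$. These functions therefore span its kernel, which ensures $\varphi_{r+1}\ne0$, and they determine $A_r$. Thus
\begin{equation}\label{crum}
A_n\psi=\frac{\Wr(\psi_{k_1},\dots,\psi_{k_n},\psi)}{\Wr(\psi_{k_1},\dots,\psi_{k_n})},
\qquad
A_n\psi_l=(-1)^nH_{\lambda,l}\frac{e^{-z^2/2}}{W_\lambda}.
\end{equation}
The coefficient of $\partial^{n-1}$ in $A_n$ shows that $\sum_r\varphi_r'/\varphi_r$ is the logarithmic derivative of $\Wr(\psi_{k_1},\dots,\psi_{k_n})=W_\lambda e^{-nz^2/2}$. Hence, by \eqref{darboux},
\begin{equation}\label{potential}
L_n=-\partial^2+z^2+2n-2(\log W_\lambda)''.
\end{equation}

Next we work near a point $\zeta\in\C$, with $t=z-\zeta$. Let $\cE$ be the ring of germs of even holomorphic functions of $t$. The spaces
$$
R_m=\cE+t^{2m+1}\cE,\qquad m\in\Z_{\geq0},
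$$
form a decreasing sequence of rings, and $R_0$ consists of all holomorphic germs.

\begin{definition}
A function is {\it quasi-invariant} at $\zeta$ with multiplicity $m$ if its germ lies in $t^{-m}R_m$. The operator $L=-\partial^2+u$ is {\it admissible} at $\zeta$ if
$$
u\in m(m+1)t^{-2}+R_m
$$
for some $m\in\Z_{\ge0}$. In that case we write $Q_\zeta(L)=t^{-m}R_m$.
\end{definition}

So quasi-invariance of $\psi$ means, as in \cite{HHV}, that $t^m\psi$ is holomorphic and has no terms $t,t^3,\dots,t^{2m-1}$. Admissibility is the condition of \cite{DG}, but here it serves only as a definition. It can be read off from any one eigenfunction.

\begin{lemma}\label{parity}
Let $L\varphi=E\varphi$, where $\varphi=t^\nu e^h$ with $\nu\in\Z$ and $h$ holomorphic at $\zeta$. Then $L$ is admissible at $\zeta$ if and only if $h\in R_{|\nu|}$. In that case $m=\max(-\nu,\nu-1)$, so that $Q_\zeta(L)=t^\nu\cE+t^{1-\nu}\cE$.
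\end{lemma}

\begin{proof}
We have
$$
u=E+\frac{\varphi''}{\varphi}=\frac{\nu(\nu-1)}{t^2}+E+h''+\frac{2\nu h'}{t}+(h')^2.
$$
The double pole forces the stated value of $m$, for which $2m+1=|2\nu-1|$. So $L$ is admissible exactly when the odd part of $u$ is $O(t^{|2\nu-1|})$. If $h$ is even, both conditions of the lemma hold. Otherwise let $ct^s$ be the lowest odd term of $h$. The odd part of $u$ is then
$$
cs(s+2\nu-1)\,t^{s-2}+O(t^s).
$$
This is $O(t^{|2\nu-1|})$ if and only if $s=1-2\nu$ or $s\geq|2\nu-1|+2$. Since $s$ is odd and positive, this amounts to $s\geq2|\nu|+1$, both for $\nu>0$ and for $\nu\le0$.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{step}
If $L$ is admissible at $\zeta$, then so is its Darboux transform $\tilde L$, and for every meromorphic germ $\psi$,
$$
\psi\in Q_\zeta(L)\iff D\psi\in Q_\zeta(\tilde L).
$$
Moreover, if $\chi\in Q_\zeta(\tilde L)$, then $\chi/\varphi$ has no residue at $\zeta$.
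\end{lemma}

\begin{proof}
Write $\varphi=t^\nu e^h$. Lemma \ref{parity} gives $h\in R_{|\nu|}$, and the same lemma, applied to $1/\varphi=t^{-\nu}e^{-h}$, shows that $\tilde L$ is admissible. The odd parts of $e^{\pm h}$ vanish to the same order as that of $h$, so $e^h$ is a unit of $R_{|\nu|}$. Both $Q_\zeta(L)$ and $Q_\zeta(\tilde L)$ are modules over this ring, since their multiplicities are at most $|\nu|$. Dividing these spaces by $\varphi$ is therefore the same as dividing them by $t^\nu$:
$$
\varphi^{-1}Q_\zeta(L)=\cE+t^{1-2\nu}\cE,\qquad
\varphi^{-1}Q_\zeta(\tilde L)=t\,\cE+t^{-2\nu}\cE.
$$
A Laurent series lies in the first space if and only if its derivative lies in the second, and no series in the second contains $t^{-1}$. As $\varphi^{-1}D\psi=(\psi/\varphi)'$, the lemma follows.
\end{proof}

The operator $L_0$ is admissible everywhere, with $m=0$. Hence every $L_r$ is admissible everywhere. By \eqref{potential}, the multiplicity $m_\zeta$ of $L_n$ at $\zeta$ is given by
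\begin{equation}\label{mult}
\tfrac12m_\zeta(m_\zeta+1)=\ord_\zeta W_\lambda .
\end{equation}
For a polynomial $p$ put $\Psi_p=p\,e^{-z^2/2}/W_\lambda$. The two spaces of quasi-invariant polynomials are
\begin{align*}
\cQ_\lambda&=\{p\in\C[z]:\Psi_p\in Q_\zeta(L_n)\text{ for all }\zeta\in\C\},\\
\cQ_{\lambda,\R}&=\{p\in\C[z]:\Psi_p\in Q_\zeta(L_n)\text{ for all }\zeta\in\R\}.
\end{align*}
Only the zeros of $W_\lambda$ impose conditions. Every germ vanishing to order at least $m$ lies in $t^{-m}R_m$, and $\ord_\zeta W_\lambda\geq m_\zeta$, so
\begin{equation}\label{ideal}
W_\lambda^2\,\C[z]\subset\cQ_\lambda .
\end{equation}
In particular, both spaces have finite codimension in $\C[z]$.

\begin{remark}
The preprint version of \cite{HHV} uses one symbol for $m_\zeta$ and $\ord_\zeta W_\lambda$. They agree at simple zeros. At multiple zeros quasi-invariance has to be taken with multiplicity $m_\zeta$, as in \cite{GGM2}. For instance, if $\lambda=(2,1)$, then $W_\lambda$ is a constant multiple of $z^3$, while $A_2\psi_0$ has a double pole at the origin.
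\end{remark}

\begin{proposition}\label{span}
For every partition $\lambda$ we have $\cU_\lambda=\cQ_\lambda$.
\end{proposition}

\begin{proof}
Let
$$
V_r=\{\psi\in\cF:\psi\in Q_\zeta(L_r)\text{ for all }\zeta\in\C\}.
$$
By Lemma \ref{step}, $D_rV_{r-1}\subset V_r$. Conversely, if $\chi\in V_r$, then $\chi/\varphi_r$ is a rational function without residues, so it equals $g'$ for a rational function $g$. Then $\chi=D_r(\varphi_rg)$, and $\varphi_rg\in V_{r-1}$ by Lemma \ref{step}. Thus $D_rV_{r-1}=V_r$, and $V_n=A_nV_0$. The space $V_0=\C[z]e^{-z^2/2}$ is spanned by the $\psi_l$, so the claim follows from \eqref{crum}.
\end{proof}

\begin{example}
For $\lambda=(1)$ we have $\Wr(p,H_1)=-2z^2(p/z)'$. A polynomial $q$ is of this form exactly when $q/z^2$ has no residue. This is the quasi-invariance condition $q'(0)=0$.
\end{example}

We turn to the product. Write $\bar f(z)=\overline{f(\bar z)}$, and note that $W_\lambda$ and $H_{\lambda,l}$ have real coefficients.

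\begin{definition}
Let $\xi\neq0$ be a real number with $|\xi|<|\operatorname{Im}\zeta|$ for every non-real zero $\zeta$ of $W_\lambda$. For $p,q\in\cQ_{\lambda,\R}$ put
$$
\langle p,q\rangle=\int_{i\xi+\R}p(z)\bar q(z)\frac{e^{-z^2}}{W_\lambda^2(z)}\,dz
=\int_{i\xi+\R}\Psi_p\bar\Psi_q\,dz.
$$
\end{definition}

\begin{proposition}\label{herm}
This product is independent of $\xi$ and Hermitian.
\end{proposition}

\begin{proof}
At a real point the map $f\mapsto\bar f$ conjugates the Laurent coefficients, so it preserves $t^{-m}R_m$. The integrand therefore lies in $t^{-2m}R_m=t^{-2m}\cE+t\,\cE$ and has no residue there. By the residue theorem and Gaussian decay, all allowed values of $\xi$, of either sign, give the same integral. Complex conjugation of the integral exchanges $p$ with $q$ and $\xi$ with $-\xi$.
\end{proof}

We can now prove the main result of \cite{HHV}.

\begin{theorem}\label{main}
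For every partition $\lambda$ and all $j,l\in\Z_{\geq0}\setminus\{k_1,\dots,k_n\}$,
\begin{equation}\label{norm}
\langle H_{\lambda,j},H_{\lambda,l}\rangle=\delta_{jl}\sqrt\pi\,2^l\,l!\prod_{r=1}^n2(l-k_r).
\end{equation}
The span $\cU_\lambda=\cQ_\lambda$ of these polynomials is dense in $\cQ_{\lambda,\R}$: if $p\in\cQ_{\lambda,\R}$ and $\langle p,H_{\lambda,l}\rangle=0$ for all $l$, then $p=0$.
\end{theorem}

\begin{proof}
Choose $\xi$ so that the line $i\xi+\R$ avoids the finitely many zeros and poles of $\varphi_1,\dots,\varphi_n$. Integrating by parts along it and using $D_r^*D_r=L_{r-1}-2k_r-1$, we get
\begin{equation}\label{parts}
\int(A_r\psi_j)(A_r\psi_l)\,dz=2(l-k_r)\int(A_{r-1}\psi_j)(A_{r-1}\psi_l)\,dz.
\end{equation}
After $n$ steps the integrand is the entire function $\psi_j\psi_l$, and the contour may be moved to $\R$. Now \eqref{classical} and \eqref{crum} give \eqref{norm}.

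If $p$ is orthogonal to $\cU_\lambda$, then it is orthogonal to $W_\lambda^2p$, by \eqref{ideal} and Proposition~\ref{span}. Hence
$$
0=\langle p,W_\lambda^2p\rangle=\int_{i\xi+\R}p\bar p\,e^{-z^2}dz=\int_\R|p(x)|^2e^{-x^2}dx,
$$
and $p=0$.
\end{proof}

The proof is now complete. The next two remarks are supplements to it.

\begin{remark}
The density argument needs only the inclusion $W_\lambda^2\,\C[z]\subset\cU_\lambda$, which is the key statement of \cite{GGM2}. Variation of constants gives it without any local analysis. For $n\geq1$ let $C_r$ be the cofactor of $H_{k_r}^{(n-1)}$ in $W_\lambda$. Given $q\in\C[z]$, put $g_r=\int_0^zC_rq$ and $p=\sum_rg_rH_{k_r}\in\C[z]$. Since $\sum_rC_rH_{k_r}^{(j)}=\delta_{j,n-1}W_\lambda$ for $j<n$, we have $p^{(j)}=\sum_rg_rH_{k_r}^{(j)}+\delta_{jn}W_\lambda q$ for $j\leq n$. Therefore
$$
\Wr(H_{k_1},\dots,H_{k_n},p)=W_\lambda^2\,q.
$$
\end{remark}

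\begin{remark}
The exact codimensions were not used, but are easily recovered. At a zero of $W_\lambda$ of order $d$, the germ $t^d\Psi_p$ is $p$ times a unit. It has to lie in $t^{d-m}R_m$, which means that $d$ of its Taylor coefficients vanish. Polynomials have arbitrary jets at finitely many points. So $\cQ_\lambda$ has codimension $\deg W_\lambda=|\lambda|$ in $\C[z]$, and its codimension in $\cQ_{\lambda,\R}$ is the total order of the non-real zeros of $W_\lambda$.
\end{remark}

\section{Exceptional Laurent orthogonal polynomials}\label{laurent}

Let $\Lambda=\C[z,z^{-1}]$. Fix a set $\kappa=\{k_1,\dots,k_n\}$ of distinct positive integers and non-zero complex numbers $a_1,\dots,a_n$. Put $\Phi_r=a_rz^{k_r}+a_r^{-1}z^{-k_r}$ and
$$
W_\kappa=\Wr(\Phi_1,\dots,\Phi_n),\qquad P_l=\Wr(\Phi_1,\dots,\Phi_n,z^l),\quad l\in\Z,
$$
where the Wronskians are taken with respect to $z\,d/dz$. Let $\cU_\kappa$ be the span of the $P_l$.

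We set $z=e^{ix}$ and repeat the construction of Section \ref{hermite} in the variable $x$. Now $L_0=-d^2/dx^2$, the seeds are $\Phi_r$ in place of $\psi_{k_r}$, and $\cF=\C(z)$. The analogue of \eqref{crum} is
\begin{equation}\label{crumL}
A_nz^l=i^nP_l/W_\kappa .
\end{equation}
All $L_r$ are admissible everywhere, and \eqref{mult} holds with $W_\kappa$ in place of $W_\lambda$. Let $\cQ_\kappa$ and $\cQ_{\kappa,C}$ consist of those $P\in\Lambda$ for which $P/W_\kappa\in Q_\zeta(L_n)$ at all complex and at all real points $x=\zeta$ respectively. With $V_r$ defined as before, we have $V_0=\Lambda$, and the inequality $m_\zeta\leq\ord_\zeta W_\kappa$ gives
$$
V_n=W_\kappa^{-1}\cQ_\kappa,\qquad W_\kappa^2\Lambda\subset\cQ_\kappa.
$$

\subsection{The general case}

For $f\in\cF$ without poles on the circle $|z|=\mu$, let
$$
M(f)=\frac1{2\pi i}\oint_{|z|=\mu}f\,\frac{dz}z .
$$
Suppose that $f$ has no residues as a function of $x$. Then $f\,dz/z$ has no residues in $\C\setminus\{0\}$, so $M(f)$ does not depend on $\mu$, and $f\in\frac{d}{dx}\cF$ if and only if $M(f)=0$. In particular, the bilinear form $(P,Q)=M(PQ/W_\kappa^2)$ on $\cQ_\kappa$ does not depend on $\mu$.

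Following \cite{HHV}, we call a space with a non-degenerate form a {\it minimal extension} of a subspace $U$ if the codimension of $U$ equals the dimension of the kernel of the form restricted to $U$.

\begin{theorem}\label{thmL}
For all $j,l\in\Z$,
\begin{equation}\label{normL}
(P_j,P_l)=\delta_{j+l,0}\prod_{r=1}^n(k_r^2-l^2).
\end{equation}
The space $\cQ_\kappa$ contains $\cU_\kappa$ with codimension $n$ and is a minimal extension of it.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{span} now gives
$$
D_rV_{r-1}=\{\chi\in V_r:M(\chi/\varphi_r)=0\}.
$$
This is a proper subspace. Indeed, take $S=\prod_j(1-z/z_j)^N$, where $z_j$ runs over the zeros and poles of $\varphi_r$ in $\C\setminus\{0\}$. These points include all poles of the potential of $L_r$, so $\varphi_rS\in V_r$ for large $N$, while $M(S)=1$. Thus $D_r:V_{r-1}\to V_r$ has a one-dimensional cokernel and the kernel $\C\varphi_r$, so its index is zero. Then $A_n:V_0\to V_n$ has index zero too. Its kernel has the basis $\Phi_1,\dots,\Phi_n$, so $\cU_\kappa$ has codimension $n$ in $\cQ_\kappa$.

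Integration by parts, as in \eqref{parts}, gives
\begin{equation}\label{partsL}
M\big((A_nz^j)(A_nz^l)\big)=\delta_{j+l,0}\prod_{r=1}^n(l^2-k_r^2),
\end{equation}
which is \eqref{normL} by \eqref{crumL}. It follows that the kernel of the form on $\cU_\kappa$ is spanned by the $2n$ elements $P_{\pm k_r}$. The relations among them are given by $\ker A_n$, so this kernel has dimension $n$. Finally, the form is non-degenerate on $\cQ_\kappa$, because $(P,W_\kappa^2z^{-l})$ is the coefficient of $z^l$ in $P$.
\end{proof}

\subsection{The Hermitian case}

Assume that all $|a_r|=1$, and put $P^\dagger(z)=\overline{P(1/\bar z)}$. In the variable $x$ this is the conjugation $f\mapsto\bar f$. It fixes each $\Phi_r$, so it commutes with $A_n$, and $W_\kappa^\dagger=\pm W_\kappa$. For $P,Q\in\cQ_{\kappa,C}$ let
$$
\langle P,Q\rangle=M\big(PQ^\dagger/(W_\kappa W_\kappa^\dagger)\big),
$$
where $\mu\ne1$ is such that all zeros of $W_\kappa$ in the closed annulus with radii $\mu$ and $1/\mu$ lie on the unit circle.

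\begin{theorem}
This product is independent of $\mu$ and Hermitian, and
\begin{equation}\label{normLH}
\langle P_j,P_l\rangle=\delta_{jl}\prod_{r=1}^n(l^2-k_r^2).
\end{equation}
With respect to it, $\cQ_\kappa$ is a minimal extension of $\cU_\kappa$ and is dense in $\cQ_{\kappa,C}$.
\end{theorem}

\begin{proof}
The first claim is proved as in Proposition \ref{herm}, with periodicity in place of decay. Since $(A_nz^l)^\dagger=A_nz^{-l}$, formula \eqref{normLH} follows from \eqref{crumL} and \eqref{partsL}. It shows that the kernel on $\cU_\kappa$ is the same as in Theorem \ref{thmL}. For $0\neq P\in\cQ_{\kappa,C}$ we have $W_\kappa W_\kappa^\dagger P\in\cQ_\kappa$ and $\langle P,W_\kappa W_\kappa^\dagger P\rangle=M(PP^\dagger)>0$. This proves both density and non-degeneracy on $\cQ_\kappa$.
\end{proof}

\begin{remark}
In the preprint version of \cite{HHV} the products in \eqref{normL} and \eqref{normLH} are interchanged, which changes their signs for odd $n$. As a check, let $n=1$. Then $P_0/W_\kappa\to-k_1$ as $z\to\infty$, so $(P_0,P_0)=k_1^2$.
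\end{remark}

\section{Concluding remarks}

Lemmas \ref{parity} and \ref{step} are local, and they apply to any chain of Darboux transformations with meromorphic seeds that starts from a holomorphic potential. In describing the span of the transformed eigenfunctions, the only global question is whether a function without residues has a primitive in the given class. For rational functions it always does, and so the exceptional Hermite polynomials span all quasi-invariants. On the cylinder each step meets one obstruction, the period. This accounts for the $n$ additional dimensions in the Laurent case.

\end{document}
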